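\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\alf}{\mathscr{A}}
\newcommand{\FS}{\alf^\infty}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\lang}{\mathcal{B}}
\newcommand{\Ms}{\mathcal{M}_\sigma}
\newcommand{\Mse}{\mathcal{M}^e_\sigma}
\newcommand{\dbar}{\bar d}
\newcommand{\dund}{\underline d}
\newcommand{\dbarm}{\bar d_{\mathcal M}}
\newcommand{\Hdbar}{\bar d^H}
\newcommand{\Hdund}{\underline d^H}
\newcommand{\Hdbarm}{\bar d^H_{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title[On convexity and entropy density]{On convexity, entropy density and $\dbar$-approximation of shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
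Konieczny, Kupsa and Kwietniak proved that entropy density of ergodic measures passes to limits of shift spaces in Hausdorff distances of $\dbar$ type, and hence holds for every such limit of transitive sofic shifts. We give a short proof. Entropy density amounts to the convexity of certain compact subsets of Euclidean spaces. These sets vary continuously with the shift space, and a limit of convex sets is convex. The sofic case is proved from textbook facts. We also shorten the proof of the characterisation of chain mixing $\dbar$-approachable shift spaces, and we recover entropy density for hereditary closures of $\BB$-free shifts.
\end{abstract}
\maketitle

The ergodic measures of a shift space are \emph{entropy dense} if they approximate every invariant measure in the weak$^*$ topology and in entropy at the same time. This property comes from the theory of large deviations \cite{FO} and is strictly stronger than weak$^*$ density \cite{GK}. It is usually derived from some form of specification \cite{EKW,PS}. Konieczny, Kupsa and Kwietniak \cite{KKK} found a different route. They showed that entropy density survives passage to the limit in several Hausdorff distances related to Ornstein's metric $\dbar$. It therefore holds for limits of transitive sofic shifts, among them the hereditary closures of $\BB$-free shifts. Their scheme was developed further in \cite{CKKK} and, for weak$^*$ density in general compact systems, in \cite{BJK}.

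Our aim is a simpler proof of this theorem under the same hypotheses (Theorem~\ref{thm:main} and Corollary~\ref{cor:sofic}). For each ergodic measure on $X$, record its entropy and the probabilities of the words of length $m$. Let $E_m(X)$ be the closure of the resulting set of vectors. Then entropy density holds exactly when every $E_m(X)$ is convex. Nearby shift spaces have nearby sets $E_m$, so the theorem reduces to the fact that a Hausdorff limit of compact convex sets is convex.

The gain is that the criterion mentions only ergodic measures, so non-ergodic measures never have to be moved from one shift space to another. The proof in \cite{KKK} does move them. Its key step, and its longest, is that the Hausdorff distance between two simplices of invariant measures equals the distance between their sets of ergodic measures \cite[Lemma~14]{KKK}. That step, with its optimal joinings and limits of their convex combinations, is absent here. In its place we use the formula for the entropy of an ergodic decomposition. We also prove the sofic case, which \cite{KKK} takes from \cite{EKW,PS}.

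Two standard devices are shared with \cite[Lemma~13 and Proposition~15]{KKK}: building a joining from a generic point, and passing to an ergodic component of a joining. They make up Lemma~\ref{lem:partner}. Lemma~\ref{lem:fano} is a form of Fano's inequality, and the Markov approximation of measures in Proposition~\ref{prop:sofic} is classical (see \cite{Kieffer,Shields}). Reducing density of ergodic measures to the approximation of finite convex combinations is also a familiar idea; see, for instance, \cite{EKW,GK,CKKK}. Entropy is studied together with finitely many averages in \cite{Jenkinson}, and other criteria for entropy density appear in \cite{Comman}. Our contribution is to use convexity of $E_m$ as the property that passes to the limit.

We also reprove the characterisation of chain mixing $\dbar$-approachable shift spaces \cite[Theorem~6]{KKK}. Its one substantial step derives chain mixing from $\dbar$-shadowing. In \cite{KKK} this is done by passing to $X\times X$ and tracing blocks of exponentially growing lengths. We trace a periodic sequence and obtain connecting paths of all large lengths directly. The way we switch between orbits comes from \cite[Lemmas~3.1 and~3.2]{KKO}.

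Section~\ref{sec:def} fixes notation and lists the textbook facts we use. Section~\ref{sec:main} contains the whole proof of the main theorem. The characterisation is proved in Section~\ref{sec:approach}, and Section~\ref{sec:bfree} treats $\BB$-free shifts. Statements in \cite{KKK} are numbered as in its arXiv version, and none of them is used in our proofs.

\section{Definitions}\label{sec:def}

\subsection{Shift spaces}
Let $\alf$ be a finite alphabet, let $\N_0=\N\cup\{0\}$, and let $\sigma$ be the left shift on $\FS=\alf^{\N_0}$. A \emph{shift space} is a nonempty closed set $X\subseteq\FS$ with $\sigma(X)\subseteq X$. We denote by $\lang(X)$ the set of words occurring in points of $X$, and by $\lang_n(X)$ those of length $n$. We put $x_{[i,j)}=x_i\ldots x_{j-1}$ and write $[w]$ for the set of sequences beginning with $w$. We call $X$ \emph{transitive} if any $u,w\in\lang(X)$ admit a word $v$ with $uvw\in\lang(X)$, and \emph{mixing} if such a $v$ exists in every sufficiently large length.

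\subsection{Sofic shifts and Markov approximations}
A finite directed graph with edges labelled by $\alf$ \emph{presents} the set of label sequences of its infinite paths. Shift spaces arising in this way are \emph{sofic}. Every transitive sofic shift has a strongly connected presentation which is \emph{right-resolving}, meaning that edges with a common initial vertex carry distinct labels. Every mixing sofic shift has a presentation in which, for some $r\ge1$, each vertex is joined to each vertex by a path of length exactly $r$. See \cite[\S3.3 and \S4.5]{LM}; these facts depend only on the language, so they apply to one-sided shifts.

The \emph{Markov approximation} $X^M_n$ consists of the sequences all of whose subwords of length $n+1$ lie in $\lang(X)$. These shift spaces decrease to $X$. The shift $X^M_n$ is presented by the \emph{Rauzy graph}, with vertex set $\lang_n(X)$ and, for each $w_0\ldots w_n\in\lang_{n+1}(X)$, an edge labelled $w_0$ from $w_0\ldots w_{n-1}$ to $w_1\ldots w_n$. We call $X$ \emph{chain transitive} (\emph{chain mixing}) if $X^M_n$ is transitive (mixing) for all large $n$.

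\subsection{Invariant measures}
Let $\Ms(X)$ be the weak$^*$ compact set of invariant Borel probability measures on $X$, and let $\Mse(X)$ be the set of ergodic ones. If $H_n(\mu)$ is the Shannon entropy of the vector $(\mu[w])_{w\in\alf^n}$, then the entropy of $\mu$ is
\[
h(\mu)=\lim_{n\to\infty}\tfrac1nH_n(\mu)=\lim_{n\to\infty}\bigl(H_{n+1}(\mu)-H_n(\mu)\bigr).
\]
We say that $X$ is \emph{entropy-dense} if for every $\mu\in\Ms(X)$ there are $\nu_n\in\Mse(X)$ with $\nu_n\to\mu$ weak$^*$ and $h(\nu_n)\to h(\mu)$. We use the following facts from \cite{Walters,DGS}.
\begin{itemize}
\item Weak$^*$ limit points of the empirical measures $\frac1n\sum_{j<n}\delta_{\sigma^j(x)}$ are invariant. Each $\mu\in\Mse(X)$ has a \emph{generic} point $x\in X$, whose empirical measures converge to $\mu$.
\item Entropy is affine. Each $\mu\in\Ms(X)$ has a unique \emph{ergodic decomposition} $\mu=\int\nu\,d\tau(\nu)$, where $\tau$ is a probability measure on $\Mse(X)$, and $h(\mu)=\int h(\nu)\,d\tau(\nu)$ \cite[Theorems~8.1 and~8.4]{Walters}.
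\item A continuous shift-commuting surjection $\pi\colon X\to Y$ induces a continuous surjection $\pi_*\colon\Ms(X)\to\Ms(Y)$, which preserves ergodicity.
\item An irreducible stationary finite Markov chain is ergodic. Its entropy is the conditional entropy of the next state given the present one.
\end{itemize}

\subsection{Distances}
For $x,y\in\FS$, let $\dund(x,y)$ and $\dbar(x,y)$ be the lower and the upper asymptotic density of $\{j:x_j\ne y_j\}$. A \emph{joining} of $\mu,\nu\in\Ms(\FS)$ is a $\sigma\times\sigma$-invariant measure with marginals $\mu$ and $\nu$. Ornstein's distance $\dbarm(\mu,\nu)$ is the infimum of $\lambda(D)$ over all joinings $\lambda$, where $D$ is the clopen set $\{(x,y):x_0\ne y_0\}$. Each of these three functions $\rho$ has a Hausdorff version
\[
\rho^H(A,B)=\max\Bigl\{\sup_{a\in A}\inf_{b\in B}\rho(a,b),\ \sup_{b\in B}\inf_{a\in A}\rho(a,b)\Bigr\}.
\]
This gives four symmetric ways to compare shift spaces $X$ and $Y$:
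\begin{equation}\label{eq:four}
\begin{gathered}
\Hdbarm(\Ms(X),\Ms(Y)),\qquad \Hdbarm(\Mse(X),\Mse(Y)),\\
\Hdund(X,Y),\qquad \Hdbar(X,Y).
\end{gathered}
\end{equation}

\section{Convexity and entropy density}\label{sec:main}

The following is the main theorem. It comprises Theorem~12 of \cite{KKK} and its versions for the other three distances.

\begin{thm}\label{thm:main}
Let $X_1,X_2,\ldots$ be entropy-dense shift spaces over $\alf$. If they converge to a shift space $X$ in any one of the distances \eqref{eq:four}, then $X$ is entropy-dense.
\end{thm}

For $m\in\N$ define
\[
\Phi_m(\mu)=\bigl((\mu[w])_{w\in\alf^m},\,h(\mu)\bigr)\in\R^{\alf^m}\times\R,
\qquad E_m(X)=\overline{\Phi_m(\Mse(X))}.
\]
We use the maximum norm on $\R^{\alf^m}\times\R$. Cylinder probabilities determine the weak$^*$ topology, so $X$ is entropy-dense if and only if $\Phi_m(\Ms(X))\subseteq E_m(X)$ for all $m$.

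\begin{lem}\label{lem:convex}
A shift space $X$ is entropy-dense if and only if $E_m(X)$ is convex for every $m$.
\end{lem}
\begin{proof}
The map $\Phi_m$ is affine, so $\Phi_m(\Ms(X))$ is convex. If $X$ is entropy-dense, then $E_m(X)$ is the closure of this set and is convex too. Conversely, the ergodic decomposition of $\mu\in\Ms(X)$ writes $\Phi_m(\mu)=\int\Phi_m(\nu)\,d\tau(\nu)$ as an average of points of the compact set $E_m(X)$. If that set is convex, it contains $\Phi_m(\mu)$.
\end{proof}

The next two lemmas show that $E_m(X)$ depends continuously on $X$. Let $\omega(\delta)$ be the largest Shannon entropy of a probability vector on $\alf$ having an entry at least $1-\delta$. Then $\omega(\delta)\to0$ as $\delta\to0$.

\begin{lem}\label{lem:fano}
If $\dbarm(\mu,\nu)<\delta$, then $\|\Phi_m(\mu)-\Phi_m(\nu)\|\le m\delta+\omega(\delta)$.
\end{lem}
\begin{proof}
Draw $(x,y)$ from a joining $\lambda$ with $\lambda(D)<\delta$. The words $x_{[0,m)}$ and $y_{[0,m)}$ differ with probability at most $m\delta$, so $|\mu[w]-\nu[w]|\le m\delta$ for $w\in\alf^m$. Identify $\alf$ with a cyclic group and put $z_j=x_j-y_j$. Each $z_j$ has entropy at most $\omega(\delta)$, and given $z_{[0,n)}$ the words $x_{[0,n)}$ and $y_{[0,n)}$ determine each other. Hence $|H_n(\mu)-H_n(\nu)|\le n\omega(\delta)$ for all $n$.
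\end{proof}

\begin{lem}\label{lem:partner}
If one of the distances \eqref{eq:four} is less than $\delta$, then for every $\mu\in\Mse(X)$ there is $\nu\in\Mse(Y)$ with $\dbarm(\mu,\nu)<\delta$.
\end{lem}
\begin{proof}
There is an invariant measure $\lambda$ on $X\times Y$ with first marginal $\mu$ and $\lambda(D)<\delta$. For the first two distances this holds by definition. For the other two, take $x\in X$ generic for $\mu$ and $y\in Y$ with $\dund(x,y)<\delta$. Then let $\lambda$ be a limit point of the empirical measures of $(x,y)$ along times realising this lower density.

Since $\mu$ is ergodic, almost every ergodic component of $\lambda$ has first marginal $\mu$. The masses that the components give to $D$ average to $\lambda(D)$, so one such component gives $D$ mass less than $\delta$. Take $\nu$ to be its second marginal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
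Fix $m$, and let $\eps_k$ be the Hausdorff distance between the compact sets $E_m(X_k)$ and $E_m(X)$. Lemma~\ref{lem:partner}, applied in both directions, and Lemma~\ref{lem:fano} give $\eps_k\to0$. By Lemma~\ref{lem:convex} each $E_m(X_k)$ is convex. A convex combination of two points of $E_m(X)$ therefore lies within $\eps_k$ of $E_m(X_k)$, and so within $2\eps_k$ of $E_m(X)$. Letting $k\to\infty$ shows that $E_m(X)$ is convex. Now apply Lemma~\ref{lem:convex} again.
\end{proof}

To apply the theorem we need a supply of entropy-dense shift spaces. The next fact is well known, and we include a direct proof.

\begin{prop}\label{prop:sofic}
A transitive sofic shift $Y$ is entropy-dense.
\end{prop}
\begin{proof}
Take a strongly connected right-resolving presentation $G$ of $Y$ with vertex set $V$. Let $\Sigma$ be the shift space of infinite paths in $G$, and let $\pi\colon\Sigma\to Y$ read the labels. A word labels at most $|V|$ paths, so
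\[
H_n(\pi_*\mu)\le H_n(\mu)\le H_n(\pi_*\mu)+\log|V|\qquad\text{for }\mu\in\Ms(\Sigma).
\]
Thus the continuous surjection $\pi_*$ preserves entropy as well as ergodicity, and it suffices to show that $\Sigma$ is entropy-dense.

Let $\mu\in\Ms(\Sigma)$. The stationary simple random walk on $G$ defines a measure $\kappa\in\Ms(\Sigma)$ that is positive on every finite path. As $t\to0$, the measures $(1-t)\mu+t\kappa$ tend to $\mu$ both weak$^*$ and in entropy. We may therefore assume that $\mu$ is positive on every finite path.

Consider the Markov chain on paths of length $n$ that moves from $e_1\ldots e_n$ to $e_2\ldots e_{n+1}$ with probability $\mu[e_1\ldots e_{n+1}]/\mu[e_1\ldots e_n]$. It has stationary vector $(\mu[e_1\ldots e_n])$, and it is irreducible because $G$ is strongly connected. It thus defines $\nu_n\in\Mse(\Sigma)$, which agrees with $\mu$ on words of length $n+1$ and has entropy $H_{n+1}(\mu)-H_n(\mu)$. Hence $\nu_n\to\mu$ and $h(\nu_n)\to h(\mu)$.
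\end{proof}

Combining this with Theorem~\ref{thm:main} gives the criterion of \cite[Corollary~20]{KKK}.

\begin{cor}\label{cor:sofic}
A shift space that is a limit of transitive sofic shifts in $\Hdund$, or in any other of the distances \eqref{eq:four}, is entropy-dense.
\end{cor}

\section{$\dbar$-shadowing and $\dbar$-approachability}\label{sec:approach}

Following \cite{KKK}, we call $X$ \emph{$\dbar$-approachable} if $\Hdbar(X^M_n,X)\to0$. By Corollary~\ref{cor:sofic}, chain transitive $\dbar$-approachable shift spaces are entropy-dense. We say that $X$ has \emph{$\dbar$-shadowing} if each $\eps>0$ admits an $N$ with the following property: every infinite concatenation of words from $\lang(X)$ of lengths at least $N$ lies at $\dbar$-distance less than $\eps$ from a point of $X$.

\begin{thm}[{\cite[Theorem 6]{KKK}}]\label{thm:char}
These three properties of a shift space $X$ are equivalent:
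\begin{enumerate}
\item\label{c1} $X$ is the intersection of a decreasing sequence of mixing sofic shifts $X_n$ with $\Hdbar(X_n,X)\to0$;
\item\label{c2} $X$ has $\dbar$-shadowing and $\sigma(X)=X$;
\item\label{c3} $X$ is $\dbar$-approachable and chain mixing.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:mix}
If $X$ satisfies \eqref{c2}, then $X^M_n$ is mixing for every $n\in\N$.
\end{lem}
\begin{proof}
Choose $N\ge n$ from $\dbar$-shadowing with $\eps=1/(4n)$. Let $u,w\in\lang_n(X)$ and $\ell\ge2N$. It suffices to find a path of length $\ell-n$ from $u$ to $w$ in the Rauzy graph.

Take $a\in\lang_{\lfloor\ell/2\rfloor}(X)$ beginning with $u$ and, using $\sigma(X)=X$, take $b\in\lang_{\lceil\ell/2\rceil}(X)$ ending with $w$. Some $x\in X$ satisfies $\dbar(x,(ab)^\infty)<1/(4n)$. Hence one of the words $c=x_{[j\ell,(j+1)\ell)}$ differs from $ab$ in fewer than $\ell/(4n)$ places. Each of $a$ and $b$ contains $\lfloor\ell/(2n)\rfloor\ge\ell/(4n)$ disjoint windows of length $n$. So $c$ agrees with $ab$ on a window inside $a$ and on a window inside $b$. That is,
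\[
a=a'pa'',\qquad b=b'qb'',\qquad c=c'pvqc'',
\]
where $|p|=|q|=n$, $|c'|=|a'|$ and $|c''|=|b''|$. The words $a'p$, $pvq$ and $qb''$ belong to $\lang(X)$. They trace paths from $u$ to $p$, from $p$ to $q$ and from $q$ to $w$, of total length $|a'|+|v|+n+|b''|=\ell-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
\eqref{c1}$\implies$\eqref{c2}. Let $x\in X$. Since $\sigma(X_n)=X_n$ for all $n$, some letter $a$ satisfies $ax\in X_n$ for infinitely many $n$, and so $ax\in X$. Thus $\sigma(X)=X$.

Given $\eps>0$, fix $n$ with $\Hdbar(X_n,X)<\eps/2$. Present $X_n$ by a graph in which any two vertices are joined by a path of length $r$, and take $N>\max\{r,2r/\eps\}$. Given a sequence of words in $\lang(X)\subseteq\lang(X_n)$ of lengths at least $N$, choose a path labelled by each. Replace the last $r$ edges of each path by $r$ edges leading to the start of the next path. This produces a point of $X_n$ within $\dbar$-distance $r/N<\eps/2$ of the concatenation of the words. That point is in turn within $\eps/2$ of a point of $X$.

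\eqref{c2}$\implies$\eqref{c3}. Chain mixing is Lemma~\ref{lem:mix}. We have $X\subseteq X^M_n$, and every point of $X^M_n$ is a concatenation of words from $\lang_n(X)$. So $\dbar$-shadowing gives $\Hdbar(X^M_n,X)\to0$.

\eqref{c3}$\implies$\eqref{c1}. Use the Markov approximations, omitting finitely many.
\end{proof}

\section{Application to $\BB$-free shifts}\label{sec:bfree}

For completeness we deduce the application to $\BB$-free shifts, by the same approximation as in \cite{KKK}. For $\BB\subseteq\N$, let $\eta_\BB\in\{0,1\}^\infty$ be the indicator of $\N_0\setminus\bigcup_{b\in\BB}b\N_0$. Let $\tilde X_\BB$ be the set of binary sequences lying coordinatewise below some point of the orbit closure of $\eta_\BB$. Write $\BB|k$ for the $k$ smallest elements of $\BB$ (all of $\BB$ if it has fewer), and put $\tilde X^*_\BB=\bigcap_k\tilde X_{\BB|k}$.

The Davenport--Erd\H{o}s theorem \cite{DE} says that the density of the set of multiples of $\BB|k$ tends to the lower density of the set of multiples of $\BB$. Equivalently, $\dund(\eta_{\BB|k},\eta_\BB)\to0$.

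\begin{thm}[{\cite[Theorem 33]{KKK}}]
For every $\BB\subseteq\N$ the shift space $\tilde X_\BB$ is entropy-dense, and $\Ms(\tilde X_\BB)=\Ms(\tilde X^*_\BB)=\bigcap_k\Ms(\tilde X_{\BB|k})$.
\end{thm}
\begin{proof}
The sequence $\eta_{\BB|k}$ is periodic, say with period $p$, and $\tilde X_{\BB|k}$ consists of the sequences lying below one of its shifts. This shift space is transitive and sofic. Indeed, it is presented by the graph on $\mathbb Z/p\mathbb Z$ with an edge $j\to j+1$ labelled $0$ for each $j$, and a parallel edge labelled $1$ whenever $(\eta_{\BB|k})_j=1$.

Since $\eta_\BB\le\eta_{\BB|k}$, we have $\tilde X_\BB\subseteq\tilde X_{\BB|k}$. If $y\le\sigma^j(\eta_{\BB|k})$, then the coordinatewise product $y\cdot\sigma^j(\eta_\BB)$ lies in $\tilde X_\BB$. It differs from $y$ only where $\sigma^j(\eta_{\BB|k})$ differs from $\sigma^j(\eta_\BB)$. Hence
\[
\Hdund(\tilde X_{\BB|k},\tilde X_\BB)\le\dund(\eta_{\BB|k},\eta_\BB)\to0,
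\]
and Corollary~\ref{cor:sofic} gives entropy density.

Clearly $\Ms(\tilde X_\BB)\subseteq\Ms(\tilde X^*_\BB)=\bigcap_k\Ms(\tilde X_{\BB|k})$. An ergodic measure on $\tilde X^*_\BB$ belongs to every $\Mse(\tilde X_{\BB|k})$. By Lemmas~\ref{lem:fano} and~\ref{lem:partner} it is a weak$^*$ limit of measures on $\tilde X_\BB$, so it is carried by $\tilde X_\BB$. The ergodic decomposition extends this to all of $\Ms(\tilde X^*_\BB)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJK} D.~Bulda\u{g}, B.~Jacelon and D.~Kwietniak, \emph{Even the vague specification property implies density of ergodic measures}, arXiv:2501.17820.

\bibitem{CKKK} M.~E.~Can, J.~Konieczny, M.~Kupsa and D.~Kwietniak, \emph{Minimal and proximal examples of $\dbar$-stable and $\dbar$-approachable shift spaces}, arXiv:2308.13967.

\bibitem{Comman} H.~Comman, \emph{Criteria for the density of the graph of the entropy map restricted to ergodic states}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1512.05858.

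\bibitem{DE} H.~Davenport and P.~Erd\H{o}s, \emph{On sequences of positive integers}, Acta Arith. \textbf{2} (1936), 147--151.

\bibitem{DGS} M.~Denker, C.~Grillenberger and K.~Sigmund, \emph{Ergodic theory on compact spaces}, Lecture Notes in Math. 527, Springer, 1976.

\bibitem{EKW} A.~Eizenberg, Y.~Kifer and B.~Weiss, \emph{Large deviations for $\mathbb Z^d$-actions}, Comm. Math. Phys. \textbf{164} (1994), 433--454.

\bibitem{FO} H.~F\"ollmer and S.~Orey, \emph{Large deviations for the empirical field of a Gibbs measure}, Ann. Probab. \textbf{16} (1988), 961--977.

\bibitem{GK} K.~Gelfert and D.~Kwietniak, \emph{On density of ergodic measures and generic points}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1404.0456.

\bibitem{Jenkinson} O.~Jenkinson, \emph{Rotation, entropy, and equilibrium states}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3713--3739.

\bibitem{Kieffer} J.~C.~Kieffer, \emph{On the approximation of stationary measures by periodic and ergodic measures}, Ann. Probab. \textbf{2} (1974), 530--534.

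\bibitem{KKK} J.~Konieczny, M.~Kupsa and D.~Kwietniak, \emph{On $\dbar$-approachability, entropy density and $\BB$-free shifts}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 943--970; arXiv:2107.14308.

\bibitem{KKO} M.~Kulczycki, D.~Kwietniak and P.~Oprocha, \emph{On almost specification and average shadowing properties}, Fund. Math. \textbf{224} (2014); arXiv:1307.0120.

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge University Press, 1995.

\bibitem{PS} C.-E.~Pfister and W.~G.~Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity \textbf{18} (2005), 237--261.

\bibitem{Shields} P.~C.~Shields, \emph{The ergodic theory of discrete sample paths}, Graduate Studies in Math. 13, Amer. Math. Soc., 1996.

\bibitem{Walters} P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Math. 79, Springer, 1982.

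\end{thebibliography}

\end{document}
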